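# The exact weight class and the optimal exponents in the Littlewood–Paley inequalities for discrete Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $\alpha,\beta>-1$ and $1<p<\infty$ we characterize the weights $w$ for which the Littlewood–Paley–Stein functions of the discrete Jacobi operator define an equivalent norm on $\ell^p(w)$. We also determine how both constants depend on the weight. The upper constant has the sharp exponent $\max\{1/2,1/(p-1)\}$. The reverse inequality holds with every exponent above $1/2$ and with none below $1/2$.

## 1. Introduction

Let $\alpha,\beta>-1$ and $\mathbb N=\{0,1,\dots\}$. Let $p_n$ be the orthonormal polynomials for $(1-x)^\alpha(1+x)^\beta dx$ on $[-1,1]$, so that $xp_n=a_{n-1}p_{n-1}+b_np_n+a_np_{n+1}$ with $a_{-1}=0$. The operator
$$Lf(n)=f(n)-a_{n-1}f(n-1)-b_nf(n)-a_nf(n+1)$$
is self-adjoint on $\ell^2(\mathbb N)$ with spectrum $[0,2]$. For real $k,\nu>0$ put
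$$gf(n)=g_{k,\nu}f(n)=\Big(\int_0^\infty\big|(tL^\nu)^ke^{-tL^\nu}f(n)\big|^2\frac{dt}t\Big)^{1/2}.$$
For integer $k$, the cases $\nu=1$ and $\nu=1/2$ are the heat and Poisson $g_k$-functions.

### Previous results

The best result we know for these operators is due to Arenas, Ciaurri and Labarga [ACL]. If $\alpha,\beta\ge-1/2$, $k$ is a positive integer, $\nu\in\{1,1/2\}$, $1<p<\infty$ and $w\in A_p(\mathbb N)$, then $\|gf\|_{\ell^p(w)}\asymp\|f\|_{\ell^p(w)}$, with unspecified dependence on $w$. This followed work on the discrete Laplacian [CGRTV] and on the ultraspherical case [BCFR].

In Euclidean space, Lerner [L1] proved the upper bound with the sharp power $\max\{1/2,1/(p-1)\}$ of the $A_p$ characteristic; see [MMO, BBR] for extensions. By duality, such a bound gives the reverse inequality with exponent $\max\{1,1/(2p-2)\}$.

For dyadic and conical square functions, the reverse exponent $1/2$ comes from the Chang–Wilson–Wolff inequality [CWW, W]. It fails for general martingales [DIPTV]. The Chang–Wilson–Wolff inequality does not apply directly to a vertical square function such as $g$. The related unweighted problem for the Euclidean Poisson $g$-function is studied in [X, LW]; we do not use those results.

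### New results

Put $h_\alpha(n)=(n+1)^{\alpha+1/2}$. For a weight $w>0$ define
$$[w]_{p,\alpha}=\sup_I\frac{\big(\sum_Iw\,h_\alpha^p\big)\big(\sum_Iw^{-1/(p-1)}h_\alpha^{p'}\big)^{p-1}}{\big(\sum_Ih_\alpha^2\big)^p},$$
where $I$ runs over the finite intervals of $\mathbb N$. Write $w\in A_p^\alpha$ if this is finite. This is a discrete analogue of the Andersen–Kerman condition [AK].

**Theorem A.** *Let $\alpha,\beta>-1$, $k,\nu>0$, $1<p<\infty$, and $\tau_p=\max\{\frac12,\frac1{p-1}\}$.*

1. *The inequality $\|gf\|_{\ell^p(w)}\le C\|f\|_{\ell^p(w)}$ holds for all finitely supported $f$ if and only if $w\in A_p^\alpha$.*
2. *For $w\in A_p^\alpha$, $\varepsilon>0$ and $f\in\ell^2(\mathbb N)$,*
$$c_\varepsilon\,[w]_{p,\alpha}^{-1/2-\varepsilon}\|f\|_{\ell^p(w)}\le\|gf\|_{\ell^p(w)}\le C\,[w]_{p,\alpha}^{\tau_p}\|f\|_{\ell^p(w)},$$
*with $c_\varepsilon,C>0$ independent of $w$ and $f$.*
3. *For every choice of $\alpha,\beta,k,\nu,p$, the exponent $\tau_p$ cannot be lowered, and $1/2+\varepsilon$ cannot be replaced by a number below $1/2$.*

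We do not decide whether $\varepsilon=0$ is allowed. The proof also gives an endpoint estimate.

**Theorem B.** *If $\alpha\ge-1/2$, $\beta>-1$, $k,\nu>0$ and $w\in A_1(\mathbb N)$, then $\|gf\|_{\ell^{1,\infty}(w)}\le C_w\|f\|_{\ell^1(w)}$ for $f\in\ell^2(\mathbb N)$.*

Thus the norm equivalence holds exactly for $w\in A_p^\alpha$, a class that does not depend on $\beta$. Clearly $A_p^{-1/2}=A_p(\mathbb N)$. We show in Section 4 that the classes increase with $\alpha$ and that
$$(n+1)^\delta\in A_p^\alpha\iff-1-p(\alpha+\tfrac12)<\delta<p-1+p(\alpha+\tfrac12).\tag{1}$$
So for $\alpha>-1/2$ we obtain strictly more weights than [ACL]. For $\alpha<-1/2$ the condition $A_p(\mathbb N)$ is not sufficient, and the unweighted equivalence holds exactly when $\frac2{2\alpha+3}<p<\frac2{|2\alpha+1|}$.

Sections 2 and 3 combine Doob's ground state transform, finite propagation and Lerner's sparse domination method [L2]. The main new tool is Proposition 7, a subgaussian estimate in which the conical square function appears only as a small error term.

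## 2. Kernel estimates

Implicit constants may depend on $\alpha,\beta,k,\nu,p$ and on fixed auxiliary parameters, but never on the weight.

### The ground state transform

Let $h(n)=p_n(1)$, $\mu=h^2$ and $d=2\alpha+2>0$. The explicit formulas for Jacobi polynomials give $a_n\asymp1$ and $h\asymp h_\alpha$. Hence
$$c_n:=a_nh(n)h(n+1)\asymp\mu(n)\asymp(n+1)^{d-1}.$$
Put $\Delta=h^{-1}Lh$, $\nabla u(n)=u(n+1)-u(n)$ and $c_{-1}=0$. Since $Lh=0$,
$$\mu(n)\Delta u(n)=c_{n-1}\nabla u(n-1)-c_n\nabla u(n),\qquad\langle\Delta u,u\rangle_{\ell^2(\mu)}=\sum c_n|\nabla u(n)|^2.\tag2$$

Write $\langle u\rangle_E$ for the $\mu$-average over $E$. Let $V(n,r)=\mu\{m:|m-n|\le r\}$ and $D=\max(1,d)$. For intervals,
$$\mu(I)\asymp|I|(1+\max I)^{d-1}.\tag3$$
Consequently $V(n,R)\lesssim(R/r)^DV(n,r)$ for $0<r\le R$, and $V(n,R)\gtrsim(R/r)^{\min(1,d)}V(n,r)$ for $1\le r\le R$. Adjacent intervals of equal length have comparable measure.

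Dyadic intervals are the sets $[i2^j,(i+1)2^j)\cap\mathbb N$ with $i,j\ge0$. The parent of $Q$ is $\widehat Q$, and $Q^*=3Q\cap\mathbb N$. There is $\theta<1$ such that
$$(1-\theta)\mu(\widehat Q)\le\mu(Q)\le\theta\mu(\widehat Q).\tag4$$

Set $f=hu$, $v=wh^{p-2}$ and $\bar v=v^{-1/(p-1)}$. Write $v(E)=\sum_Ev\mu$ and $\|u\|_{p,v}^p=\sum|u|^pv\mu$. Then
$$\|f\|_{\ell^p(w)}=\|u\|_{p,v},\qquad[w]_{p,\alpha}\asymp[v]:=\sup_I\langle v\rangle_I\langle\bar v\rangle_I^{p-1}.$$
With $\kappa=k\nu$ and $\psi(\lambda)=\lambda^\kappa e^{-\lambda^\nu}$, put
$$T_r=\psi(r^2\Delta),\qquad Gu(n)=\Big(\int_0^\infty|T_ru(n)|^2\frac{dr}r\Big)^{1/2}.$$
Then $gf=\sqrt{2\nu}\,h\,Gu$. It therefore suffices to study $G$.

Let $M$ and $M_v$ be the maximal operators over intervals for the measures $\mu$ and $v\mu$. By the one-dimensional covering lemma, each is of weak type $(1,1)$ and strong type $(q,q)$, $q>1$, for its own measure, with constants independent of that measure. The definition of $[v]$ gives $(Mu)^{p-1}\le[v]\,M_v\big(v^{-1}M_{\bar v}(u/\bar v)^{p-1}\big)$. As in [L3], this yields Buckley's bound
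$$\|Mu\|_{p,v}\lesssim[v]^{1/(p-1)}\|u\|_{p,v}.\tag5$$

### Spectral estimates

Let $R_n(\lambda)=p_n(1-\lambda)/p_n(1)$, and let $\sigma$ be the Jacobi measure in the variable $\lambda=1-x$. The map $u\mapsto\tilde u=\sum u(n)R_n\mu(n)$ is unitary from $\ell^2(\mu)$ onto $L^2(\sigma)$. The kernel of $F(\Delta)$ with respect to $\mu$ is
$$K_F(n,m)=\int FR_nR_m\,d\sigma.$$
If $F$ is a polynomial, this kernel vanishes for $|n-m|>\deg F$.

**Lemma 1.** *For all $r>0$,*
$$\int_0^{r^{-2}}\big(R_n^2+r^2(R_{n+1}-R_n)^2\big)d\sigma\lesssim\frac1{V(n,r)}.\tag6$$
*There is $b>1$ such that, for all $r\ge1$,*
$$\int_{b^{-1}r^{-2}}^{br^{-2}}R_n^2\,d\sigma\gtrsim\frac1{V(n,r)}.\tag7$$

*Proof.* For bounded $r$, (6) follows from $\int R_n^2d\sigma=1/\mu(n)$. Let $r$ be large and $\lambda\le r^{-2}$. Summing (2) gives
$$c_n(R_n-R_{n+1})=\lambda\sum_{j\le n}\mu(j)R_j.$$
Also $R_0=1$ and $\sum_{j\le n}\mu(j)\lesssim(n+1)c_n$. By induction, for a small fixed $\eta>0$ and all $n\le n_0:=\lfloor\eta r\rfloor$,
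$$\tfrac12\le R_n\le1,\qquad0\le R_n-R_{n+1}\le C(n+1)r^{-2}.$$
So (6) for $n\le n_0$ follows from (6) for $n=n_0$.

For $n\ge n_0$ we have $\mu\asymp c\asymp V(n,r)/r$ on $I=[n,n+r]$. Apply the elementary inequality $|y(n)|^2\lesssim r^{-1}\sum_I|y|^2+r\sum_I|\nabla y|^2$ to $y=u$ and to $y=c\nabla u$. By (2), with norms in $\ell^2(\mu)$,
$$V(n,r)\big(|u(n)|^2+r^2|\nabla u(n)|^2\big)\lesssim\|u\|^2+r^2\langle\Delta u,u\rangle+r^4\|\Delta u\|^2.$$
Taking the supremum over unit vectors $u$ with $\tilde u$ supported in $[0,r^{-2}]$ proves (6).

Summing (6) over dyadic ranges of $\lambda$ gives, for $N>D+2$,
$$\int(1+r\sqrt\lambda)^{-N}\big(R_n^2+r^2(R_{n+1}-R_n)^2\big)d\sigma\lesssim\frac1{V(n,r)}.\tag8$$
For (7), write $\lambda=1-\cos\vartheta$, $q=\lceil r\rceil$, and $P(\lambda)=\big(\frac{\sin(q\vartheta/2)}{q\sin(\vartheta/2)}\big)^{2N}$. This is a polynomial of degree at most $Nq$, with $P(0)=1$ and $|P|\lesssim(1+r\sqrt\lambda)^{-2N}$. Since $\Delta1=0$, Cauchy–Schwarz gives
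$$1=\Big(\sum_mK_P(n,m)\mu(m)\Big)^2\le V(n,Nq)\int P^2R_n^2\,d\sigma.$$
By (8), the range $\lambda>br^{-2}$ contributes $O(b^{-N}/V(n,r))$ to the integral. By (6), the range $\lambda<b^{-1}r^{-2}$ contributes $O(b^{-\min(1,d)/2}/V(n,r))$. Take $b$ large. ∎

Call $\Psi\in C^\infty(0,\infty)$ a *symbol of order* $\kappa>0$ if $|\lambda^i\Psi^{(i)}(\lambda)|\le C_{i,N}\lambda^\kappa(1+\lambda)^{-N}$ for all $i,N$.

**Lemma 2.** *(a) If $\Phi$ lies in a bounded subset of $C_c^\infty(\mathbb R)$ and $s\ge1$, the kernel $K$ of $\Phi(s^2\Delta)$ satisfies, for every $N$,*
$$|K(n,m)|+s|\nabla_nK(n,m)|\lesssim V(n,s)^{-1}(1+|n-m|/s)^{-N}.$$
*(b) If $\Psi$ is a symbol of order $\kappa$ and $r>0$, the kernel $K_r$ of $\Psi(r^2\Delta)$ satisfies*
$$|K_r(n,m)|+\rho|\nabla_nK_r(n,m)|\lesssim\frac{(r/\rho)^{2\kappa}}{V(n,\rho)},\qquad\rho=1+r+|n-m|.$$

By symmetry and doubling, the same bounds hold for $\nabla_m$.

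*Proof.* (a) Let $q=|n-m|$. For $q\le4s$, use (8) and Cauchy–Schwarz. Now let $q>4s$. The function $\phi(\vartheta)=\Phi(2s^2\sin^2(\vartheta/2))$ satisfies $|\phi^{(N)}|\lesssim s^N(1+s|\sin(\vartheta/2)|)^{-N}$.

Take an even Schwartz function $\omega$ whose Fourier transform equals $1$ near $0$ and is supported in $[-\frac12,\frac12]$. Then $P=\int\phi(\cdot-y/q)\omega(y)dy$ is a polynomial in $\lambda=1-\cos\vartheta$ of degree at most $q/2$. Thus $K_P(n,m)=K_P(n+1,m)=0$. Taylor's formula and the vanishing moments of $\omega$ give
$$|\phi-P|\lesssim(s/q)^N(1+s\sqrt\lambda)^{-N}.$$
By (8) and Cauchy–Schwarz, the left side in (a) is $\lesssim(s/q)^N(V(n,s)V(m,s))^{-1/2}$. Conclude using $V(n,s)\lesssim(q/s)^DV(m,s)$, since $N$ is arbitrary.

(b) Choose $\chi\in C_c^\infty(0,\infty)$ with $\sum_s\chi(s^2\lambda)=1$ on $(0,2]$, where $s=1,2,4,\dots$. We have
$$\Psi(r^2\lambda)\chi(s^2\lambda)=(r/s)^{2\kappa}(1+r/s)^{-N}\Phi_{r,s}(s^2\lambda),$$
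with $\Phi_{r,s}$ bounded in $C_c^\infty$. By (a), the kernel of this piece is at most a constant times $(r/s)^{2\kappa}\min(1,s/\rho)^{N-D}/V(n,\rho)$. Its difference in $n$ has an extra factor $1/s$. Sum over $s$, with $N>D+2\kappa+1$. ∎

Summing (b) over dyadic annuli gives
$$|\Psi(r^2\Delta)u(m)|+r|\nabla\Psi(r^2\Delta)u(m)|\lesssim\min(1,r)^{2\kappa}Mu(n)\qquad(|m-n|\le4r).\tag9$$
Similarly, (a) gives $|\Phi(s^2\Delta)u(m)|\lesssim Mu(n)$ for $|m-n|\le4s$.

## 3. The upper bound

We treat the larger, conical square function
$$Su(n)=\Big(\int_0^\infty T_r^*u(n)^2\frac{dr}r\Big)^{1/2},\qquad T_r^*u(n)=\max_{|m-n|\le r}|T_ru(m)|.$$

**Proposition 3.** *For all $\kappa,\nu>0$ and $u\in\ell^2(\mu)$, we have $\|Su\|_{p,v}\lesssim[v]^{\tau_p}\|u\|_{p,v}$.*

*Proof.* **Unweighted bounds.** Since $\sqrt\psi$ is a symbol, (9) gives $T_r^*u\lesssim M(\sqrt\psi(r^2\Delta)u)$. By the spectral theorem, $S$ is bounded on $\ell^2(\mu)$. By truncation and Fatou's lemma, we may therefore assume that $u$ is finitely supported.

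Suppose $\varphi$ is supported in a dyadic interval $Q$ and has $\mu$-mean zero. For $n\notin Q^*$ and $q=\operatorname{dist}(n,Q)$, Lemma 2(b) gives
$$S\varphi(n)\lesssim\frac{|Q|}{q\,V(n,q)}\|\varphi\|_{\ell^1(\mu)}.$$
Hence $\sum_{n\notin Q^*}S\varphi(n)\mu(n)\lesssim\|\varphi\|_{\ell^1(\mu)}$. The Calderón–Zygmund decomposition now shows that $S$ is of weak type $(1,1)$ for $\mu$.

**Sparse domination.** For dyadic $Q$ put $u_Q=u1_{Q^*}$, $t_Q=\langle|u|\rangle_{Q^*}$, and
$$E_Q=\{n\in Q:Su_Q(n)+Mu_Q(n)\le C_0t_Q\}.$$
For $C_0$ large, $\mu(E_Q)\ge\mu(Q)/2$. Call the maximal dyadic intervals in $Q\setminus E_Q$ the successors of $Q$.

Let $P$ be a successor, let $n\in P$, and choose $n'\in\widehat P\cap E_Q$. For $r\ge|P|$, (9) gives $T_r^*u_Q(n)\le T_r^*u_Q(n')+C(|P|/r)Mu_Q(n')$. For $r\le|P|$, we sum Lemma 2(b) over dyadic annuli outside $P^*$. This gives
$$\int_{|P|}^\infty T_r^*u_Q(n)^2\frac{dr}r\lesssim t_Q^2,\qquad T_r^*(u_Q-u_P)(n)\lesssim\Big(\frac r{|P|}\Big)^{2\kappa}t_Q\quad(r\le|P|).\tag{10}$$

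Start from a dyadic $Q_0\supset\operatorname{supp}u$, and let $\mathcal S$ consist of $Q_0$ and all its iterated successors. The sets $E_Q$, $Q\in\mathcal S$, partition $Q_0$. Let $Q_0\supsetneq\dots\supsetneq Q_l$ be the members of $\mathcal S$ containing $n$, so that $n\in E_{Q_l}$. Put $r_0=\infty$, $r_i=|Q_i|$ for $1\le i\le l$, and $r_{l+1}=0$. Writing $u=u_{Q_i}+\sum_{j<i}(u_{Q_j}-u_{Q_{j+1}})$, we get from (10)
$$\Big(\int_{r_{i+1}}^{r_i}T_r^*u(n)^2\frac{dr}r\Big)^{1/2}\lesssim\sum_{j\le i}2^{-2\kappa(i-j)}t_{Q_j}.$$
By Young's convolution inequality,
$$(Su)^2\lesssim\sum_{Q\in\mathcal S}t_Q^21_Q\quad\text{on }Q_0.\tag{11}$$

**Weighted estimate.** We argue as in [Mo]. Put $x_Q=\bar v(Q^*)/\bar v(E_Q)\ge1$ and $y_Q=v(Q^*)/v(E_Q)\ge1$. Hölder's inequality gives $\mu(Q^*)^p\lesssim v(E_Q)\bar v(E_Q)^{p-1}$, so $x_Q^{p-1}y_Q\lesssim[v]$.

Write $t_Q=\langle\bar v\rangle_{Q^*}s_Q$. Then $s_Q\le M_{\bar v}(u/\bar v)$ on $Q$, so $\sum s_Q^p\bar v(E_Q)\lesssim\|u\|_{p,v}^p$. If $p\le2$, then
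$$\|1_{Q_0}Su\|_{p,v}^p\lesssim\sum t_Q^pv(Q)\le[v]\sum s_Q^px_Q\bar v(E_Q)\lesssim[v]^{p/(p-1)}\|u\|_{p,v}^p.$$
If $p>2$, then
$$\langle\bar v\rangle_{Q^*}^2v(Q^*)\le[v]^{2/p}\bar v(Q^*)^{2/p}v(Q^*)^{1-2/p}\lesssim[v]^{2\tau_p}\bar v(E_Q)^{2/p}v(E_Q)^{1-2/p},$$
because $x^{2/p}y^{1-2/p}\le(x^{p-1}y)^{2\tau_p-2/p}$ for $x,y\ge1$. For $\varphi\ge0$, Hölder's inequality therefore gives
$$\sum_Qt_Q^2\sum_Q\varphi v\mu\le\sum_Qs_Q^2\langle\bar v\rangle_{Q^*}^2v(Q^*)\min_QM_v\varphi\lesssim[v]^{2\tau_p}\|u\|_{p,v}^2\|\varphi\|_{(p/2)',v},$$
and we conclude by duality. In both cases let $Q_0$ increase to $\mathbb N$. ∎

**Proof of Theorem B.** Here $d\ge1$, so (3) gives $\max_I\mu\lesssim\mu(I)/|I|$. Hence $|E_Q|\gtrsim|Q^*|$, and $h(n)t_Q\lesssim|Q^*|^{-1}\sum_{Q^*}|f|$ for $n\in Q$. By (11), on $Q_0$,
$$gf\lesssim\sum_{Q\in\mathcal S}\Big(\frac1{|Q^*|}\sum_{Q^*}|f|\Big)1_{Q^*}.$$
This is an averaging operator over a family of intervals that is sparse for counting measure. On $\mathbb R$, such operators map $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$, with a bound depending only on $[w]_{A_1}$ and the sparseness constant ([DLR], with the three lattice theorem of [LN]). Apply this to step functions, extending $w$ evenly, and pass to the limit as above. ∎

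## 4. Necessity and sharpness

**Lemma 4.** *If $u\ge0$ is supported in an interval $I$, then $Gu\gtrsim\langle u\rangle_I$ on $I$.*

*Proof.* Let $K_r$ be the kernel of $T_r$. Since $\psi>0$, (7) and Lemma 2(b) give
$$K_r(n,m)\ge\frac{c-C|I|/r}{V(n,r)}\qquad(n,m\in I,\ r\ge|I|).$$
For a large fixed $C_1$ and $C_1|I|\le r\le2C_1|I|$, this is $\gtrsim1/\mu(I)$. Integrate over these $r$. ∎

Taking $u=\bar v1_I$ gives $\langle\bar v\rangle_I^pv(I)\lesssim\|G\|^p\bar v(I)$, that is, $[v]\lesssim\|G\|^p$. With Proposition 3, this proves Theorem A(1).

### The weight classes

Suppose $\alpha$ increases by $\eta>0$. In the definition of $[w]_{p,\alpha}$, the numerator is multiplied by at most $(1+\max I)^{2\eta p}$. By (3), the denominator is multiplied by a factor comparable to this. So the classes increase with $\alpha$.

Let $v=(n+1)^s$. On intervals with $\min I\ge\frac12\max I$, this weight is comparable to a constant. Any other interval has measure comparable to that of $[0,\max I]$. Summing powers over initial intervals shows that $[v]<\infty$ exactly when $-d<s<d(p-1)$, and that in this range
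$$[v]\lesssim(d+s)^{-1}\big(d-\tfrac s{p-1}\big)^{1-p}.$$
Substituting $s=\delta+(p-2)(\alpha+\frac12)$ gives (1).

### Proof of Theorem A(3)

Let $q$ be a large integer.

*The upper exponent is at least $1/(p-1)$.* Take $s=(d-1/q)(p-1)$, so that $[v]\lesssim q^{p-1}$. For $u=\bar v1_{[0,2^q)}$ we have $\|u\|_{p,v}^p=\sum u\mu\asymp q$. Lemma 4 with $I=[0,n]$ gives $Gu(n)\gtrsim qn^{-d}$ for $n\ge2^q$. Hence
$$\|Gu\|_{p,v}^p\gtrsim q^p\sum_{n\ge2^q}n^{-1-(p-1)/q}\asymp q^{p+1}.$$

In the next two examples $s=-d+1/q$. Then $[v]\lesssim q$ and $v([0,2^q))\asymp v([0,4^q))\asymp q$.

*The upper exponent is at least $1/2$.* We may assume $p\ge2$. Let $u=\sum_{j=q+1}^{2q}\pm1_{[2^{j-1},2^j)}$ with independent random signs, so that $\|u\|_{p,v}^p\lesssim q$. Lemma 4 with $I=[0,2^j)$ gives $\mathbb E\,Gu(n)^2\gtrsim q$ for $n<2^q$. By Jensen's inequality, $\mathbb E\|Gu\|_{p,v}^p\gtrsim q^{p/2+1}$.

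*The reverse exponent is at least $1/2$.* Choose $0\le\Phi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/b,b]$. Put $u_j(n)=V(0,2^j)K_{\Phi(4^j\cdot)}(n,0)$ and $u=\sum_{j=1}^{2q}u_j$. By (7) and Lemma 2(a),
$$u_j(n)\ge c-Cn2^{-j},\qquad|u_j(n)|\lesssim\frac1{1+n2^{-j}},\qquad|T_ru_j(n)|\lesssim\frac{\min(r2^{-j},2^j/r)^{2\kappa}}{1+n2^{-j}}.$$
Using the first bound when $2^j>n$ and the second otherwise, we get $u(n)\ge cq-C$ for $n<2^q$. The third bound gives $Gu(n)\lesssim\sqrt q\,(1+n4^{-q})^{-1}$. Thus $\|u\|_{p,v}^p\gtrsim q^{p+1}$, whereas $\|Gu\|_{p,v}^p\lesssim q^{p/2+1}$. ∎

## 5. The reverse inequality

Fix an integer $N\ge3$ and a real number $A\ge2$. In this section constants may depend on $N$, but not on $A$.

Let $G_j$ and $S_j$ be the square functions $G$ and $S$ built from $\psi_j(\lambda)=\lambda^j\psi(\lambda)$. Thus $G_0=G$, and Proposition 3 applies to each $S_j$.

### Two interpolation lemmas

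**Lemma 5.** *For $u\in\ell^2(\mu)$, we have $G_1u\lesssim A^2G_0u+A^{2-2N}G_Nu$ pointwise.*

*Proof.* The Mellin transform of $t\mapsto\psi_j(t\Delta)u(n)$ is
$$\frac1\nu\,\Gamma\Big(\frac{\kappa+j+i\xi}\nu\Big)\int\lambda^{-i\xi}\tilde uR_n\,d\sigma.$$
By Plancherel's theorem and Stirling's formula, $G_ju(n)^2\asymp\int(1+|\xi|)^{2j/\nu}dm_n(\xi)$ for $0\le j\le N$, where $m_n$ is a positive measure independent of $j$. Hölder's inequality gives
$$G_1u\lesssim(G_0u)^{1-1/N}(G_Nu)^{1/N}=(A^2G_0u)^{1-1/N}(A^{2-2N}G_Nu)^{1/N}.\qquad∎$$

Let $J=[z,z+\ell)$ be dyadic with $z>0$, and put $\bar J=[z,z+\ell]$. For a sequence $F$ define
$$y_{2i}=\Delta^iF,\qquad y_{2i+1}(n)=\frac\ell{\mu(J)}c_{n-1}\nabla\Delta^iF(n-1),\qquad Y_i=\ell^i\max_{\bar J}|y_i|.$$
Since $z\ge\ell$, we have $\mu\asymp c\asymp\mu(J)/\ell$ on $J$. By (2), for $n\in J$,
$$\nabla y_{2i}(n)=\frac{\mu(J)}{\ell c_n}y_{2i+1}(n+1),\qquad\nabla y_{2i+1}(n)=-\frac{\ell\mu(n)}{\mu(J)}y_{2i+2}(n),\tag{12}$$
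and both fractions are comparable to $1$.

**Lemma 6.** *There is a power of two $\ell_0=\ell_0(N)$ with the following property. If $\ell\ge\ell_0$ and $J$ is divided into $\ell_0$ equal intervals, called cells, then*
$$\max_{0\le i\le2N}Y_i\lesssim\max_{\text{cells }P}\min_P|F|+Y_{2N}.$$

*Proof.* Let $0<i<2N$, and let $\eta\ell$ be an integer in $[1,\ell]$. Choose $[n_1,n_1+\eta\ell]\subset\bar J$ containing a point where $|y_i|$ is largest, and sum $\nabla y_{i-1}$ from $n_1$ to $n_1+\eta\ell-1$. The coefficients in (12) have a fixed sign, and $y_i$ oscillates by at most $C\eta\ell\max_{\bar J}|y_{i+1}|$ on this interval. Therefore
$$Y_i\le C_2(\eta^{-1}Y_{i-1}+\eta Y_{i+1}).$$

Take a power of two $B\ge\max(2,4C_2)$, require $\ell_0\ge B^{4N}$, and choose $\eta=B^{-2(2N-i)}$. The numbers $X_i=B^{(2N-i)^2}Y_i$ then satisfy $X_i\le\frac14(X_{i-1}+X_{i+1})$. Their maximum is thus attained at $i=0$ or $i=2N$. So
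$$\max_iY_i\le B^{4N^2}(Y_0+Y_{2N}).$$
Finally, $Y_0\le\max_P\min_P|F|+CY_1/\ell_0$. For $\ell_0$ large the last term is absorbed. ∎

### A subgaussian estimate

Let $u\in\ell^2(\mu)$, $F_r=T_ru$, and $c_*^{-1}=\int_0^\infty\psi_1(r^2)\,dr/r$. By the spectral theorem, $u=c_*\int_0^\infty r^2\Delta F_r\,dr/r$ pointwise. For dyadic $I$ put
$$u^I=c_*\int_0^{|I|}r^2\Delta F_r\frac{dr}r,\qquad H=G_0u+G_1u+A^{-2N}(S_Nu+Mu).$$

**Proposition 7.** *For every dyadic interval $I$ and every nonempty $E\subset I$,*
$$|\langle u^I\rangle_E|\lesssim A^2\Big(1+\log\frac{\mu(I)}{\mu(E)}\Big)^{1/2}\max_EH.$$

The idea is as follows. Where $E$ is evenly spread, Lemma 6 controls $F_r$ by its values on $E$, and we can sum by parts. The remaining intervals are controlled by the entropy of $E$.

*Proof.* By homogeneity assume $H\le1$ on $E$. Put $\Lambda=\mu(E)\big(1+\log(\mu(I)/\mu(E))\big)$. All intervals below are dyadic subintervals of $I$.

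**Step 1: entropy.** Put $e_Q=\mu(E\cap Q)/\mu(Q)$, and for $Q\ne I$ put $\delta_Q=\mu(Q)^{1/2}|\sqrt{e_Q}-\sqrt{e_{\widehat Q}}|$. Apply
$$(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$$
with $x=e_Q$ and $y=e_{\widehat Q}$, multiply by $\mu(Q)$, and sum over $Q$. The right side telescopes, and $e_Q\log e_Q=0$ for singletons. We obtain a Buckley-type summation bound:
$$\sum_Q\delta_Q^2\le-\mu(I)e_I\log e_I\le\Lambda.\tag{13}$$

**Step 2: packing.** Consider intervals $J$ with $|J|\ge\ell_0$. Call $J$ *good* if it contains neither endpoint of $I$, if $e_J>0$, and if $e_P\ge e_J/4$ for each of its cells $P$. Otherwise call it *bad*. Put $\tilde e_J=e_J$ for good $J$ and $\tilde e_J=0$ for bad $J$. Define
$$\gamma_J^2=1_{\{J\text{ bad}\}}\mu(E\cap J)+\sum_{Q\subsetneq J}\frac{|Q|}{|J|}\delta_Q^2+\mu(J)\sum_{J'}\big(\sqrt{\tilde e_J}-\sqrt{\tilde e_{J'}}\big)^2,$$
where $J'$ runs over the intervals adjacent to $J$ of the same length. We claim that
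$$\sum_J\gamma_J^2\lesssim\Lambda.\tag{14}$$

Consider the first term. By (4), the intervals containing an endpoint of $I$ contribute at most $2\sum_{i\ge0}\min(\mu(E),\theta^i\mu(I))\lesssim\Lambda$. If instead a cell $P$ has $e_P<e_J/4$, then telescoping from $P$ to $J$ gives
$$\mu(E\cap J)\le4\mu(J)(\sqrt{e_J}-\sqrt{e_P})^2\lesssim\sum_{P\subset Q\subsetneq J}\delta_Q^2.$$
Each $Q$ occurs here for at most $\log_2\ell_0$ intervals $J$, so (13) applies.

The second terms sum to at most $\sum_Q\delta_Q^2$.

In the third term, the bound for the first term lets us replace $\tilde e$ by $e$. Fix two consecutive integers in $I$. The adjacent pairs that meet between them are $(J_i,J_i')$, $0\le i\le i_*$, where $|J_i|=|J_i'|=2^i$ and the last pair are siblings. Telescoping up to their common parent and using (4),
$$\mu(J_i)^{1/2}\big|\sqrt{e_{J_i}}-\sqrt{e_{J_i'}}\big|\lesssim\sum_{j=i}^{i_*}\theta^{(j-i)/2}(\delta_{J_j}+\delta_{J_j'}).$$
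Square and sum over $i$ using Young's inequality. Then sum over all pairs of consecutive integers. Each $Q$ has two ends, so it occurs at most twice. Now (13) proves (14).

**Step 3: small scales.** Use (9) for $r\le A^{-N}$ and Cauchy–Schwarz for larger $r$. On $E$ this gives
$$\int_0^{A\ell_0}|r^2\Delta F_r|\frac{dr}r\lesssim A^{-2N}Mu+\big(\log(A^{N+1}\ell_0)\big)^{1/2}G_1u\lesssim A^2.$$

**Step 4: one large scale.** Let $A\ell_0\le r\le|I|$, and let $\ell\ge\ell_0$ be the power of two with $A\ell\le r<2A\ell$. For $|J|=\ell$ put $\zeta_J(r)^2=\sum_{E\cap J}Z_r^2\mu$, where
$$Z_r(n)=|F_r(n)|+|r^2\Delta F_r(n)|+A^{-2N}\max_{|m-n|\le r}|r^{2N}\Delta^NF_r(m)|.$$

Let $J$ be good. Then $0\notin J$, and $\mu(E\cap P)\gtrsim\mu(E\cap J)$ for each cell $P$. Also $\ell^{2N}\max_{\bar J}|\Delta^NF_r|\le\min_JZ_r$. Lemma 6 applied to $F_r$ therefore gives
$$Y_1+Y_3\lesssim\zeta_J\,\mu(E\cap J)^{-1/2}.\tag{15}$$

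Summing over intervals of length $\ell$, we decompose
$$\sum_E\Delta F_r\,\mu=\sum_{J\text{ bad}}\sum_{E\cap J}\Delta F_r\,\mu+\sum_{J\text{ good}}\sum_J(1_E-e_J)\Delta F_r\,\mu+\sum_J\tilde e_J\sum_J\Delta F_r\,\mu.$$

In the first sum, Cauchy–Schwarz bounds the term indexed by $J$ by $r^{-2}\zeta_J\gamma_J$.

In the second sum, write $1_E-e_J=\sum_{Q\subsetneq J}(e_Q-e_{\widehat Q})1_Q$ on $J$. The terms of two siblings together have $\mu$-mean zero. By (12), the oscillation of $\Delta F_r$ on $\widehat Q$ is $\lesssim|Q|\ell^{-3}Y_3$. Moreover $|e_Q-e_{\widehat Q}|\mu(Q)\le2\delta_Q\mu(E\cap\widehat Q)^{1/2}$. By Cauchy–Schwarz and (15), the term indexed by $J$ is
$$\lesssim\ell^{-2}Y_3\sum_{Q\subsetneq J}\frac{|Q|}\ell\delta_Q\,\mu(E\cap\widehat Q)^{1/2}\lesssim\ell^{-2}Y_3\,\gamma_J\,\mu(E\cap J)^{1/2}\lesssim\ell^{-2}\zeta_J\gamma_J.$$

In the third sum, put $\phi(n)=c_{n-1}\nabla F_r(n-1)$. By (2), $\sum_J\Delta F_r\,\mu=\phi(z)-\phi(z+\ell)$ for $J=[z,z+\ell)$. Now sum by parts. There are no boundary terms, because the first and last intervals are bad. An adjacent pair $J,J'$ contributes at most $|\tilde e_J-\tilde e_{J'}|\,|\phi(z')|$, where $z'$ is the common point of $\bar J$ and $\bar J'$.

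If this contribution is nonzero, label the pair so that $\tilde e_J>\tilde e_{J'}$. Then $J$ is good and $|\phi(z')|\le\ell^{-2}\mu(J)Y_1$. By (15), the contribution is at most
$$2\sqrt{e_J}\,\big(\sqrt{\tilde e_J}-\sqrt{\tilde e_{J'}}\big)\,\ell^{-2}\mu(J)Y_1\lesssim\ell^{-2}\zeta_J\gamma_J.$$

Since $r<2A\ell$, the three bounds give
$$\Big|\sum_Er^2\Delta F_r\,\mu\Big|\lesssim A^2\sum_{|J|=\ell}\zeta_J(r)\gamma_J.\tag{16}$$

**Step 5: summing the scales.** Since $H\le1$ on $E$, we have $\int_0^\infty\sum_EZ_r^2\mu\,dr/r\le\mu(E)$. Each $\ell$ corresponds to a range of $r$ of $dr/r$-measure at most $\log2$. By Cauchy–Schwarz and (14), the integral of (16) over $A\ell_0\le r\le|I|$ is $\lesssim A^2(\mu(E)\Lambda)^{1/2}$. Divide by $\mu(E)$ and add Step 3. ∎

### Passing to the weight

Put $W=2[v]\ge2$. We need the standard quantitative $A_\infty$ property, and include its proof.

**Lemma 8.** *For dyadic $I$ and $E\subset I$, we have $v(E)\le C(\mu(E)/\mu(I))^{c/W}v(I)$.*

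*Proof.* Let $B=2/(1-\theta)$, and suppose $e_I\le B^{-j}$ with $j\ge1$. Let $\Omega_i$ be the union of the maximal dyadic $Q\subset I$ with $e_Q>B^{-i}$. For $2\le i\le j$, each such $Q$ has $e_Q\le B^{1-i}/2$ by (4). Hence $\mu(Q\cap\Omega_{i-1})\le\mu(Q)/2$.

Hölder's inequality then gives $v(Q\setminus\Omega_{i-1})\ge2^{-p}[v]^{-1}v(Q)$. Since $E\subset\Omega_1$, it follows that $v(E)\le(1-2^{-p}/[v])^{j-1}v(I)$. Take the largest admissible $j$. The case $e_I>1/B$ is trivial. ∎

### End of the proof of Theorem A(2)

The upper bound is Proposition 3. For the lower bound we may assume that $u$ is real and that $\|Gu\|_{p,v}<\infty$.

First, $\|u\|_{p,v}<\infty$. Indeed, let $\varphi$ be finitely supported. The polarized $\ell^2$ identity and Proposition 3 for $(p',\bar v)$ give
$$\Big|\sum u\varphi\mu\Big|\lesssim\sum Gu\,G\varphi\,\mu\le C_v\|Gu\|_{p,v}\|\varphi\|_{p',\bar v}.$$

For $s>0$, the set $\{Mu>s\}$ has finite $\mu$-measure, so it is the disjoint union of its maximal dyadic intervals $I$. Each $\widehat I$ contains a point where $Mu\le s$. We have
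$$u-u^I=\Theta(|I|^2\Delta)u,\qquad\Theta(\lambda)=c_*\int_1^\infty\psi_1(r^2\lambda)\frac{dr}r.$$
Here $\Theta$ is the sum of a $C_c^\infty(\mathbb R)$ function equal to $1$ near $0$ and a symbol of order $\kappa+1$. By (9) and the remark after it, $|u-u^I|\le C_3s$ on $I$.

Let $\eta>0$ and $E^\pm=\{n\in I:\pm u^I(n)>s,\ H(n)\le\eta s\}$. Proposition 7 gives
$$\mu(E^\pm)\le\exp\big(1-cA^{-4}\eta^{-2}\big)\mu(I).$$
Apply Lemma 8 and sum over $I$. Since $|u|\le Mu$,
$$v\{|u|>(C_3+1)s,\ H\le\eta s\}\lesssim\exp\Big(-\frac c{A^4\eta^2W}\Big)v\{Mu>s\}.$$
Integrating against $s^{p-1}ds$ and using (5),
$$\|u\|_{p,v}^p\lesssim\eta^{-p}\|H\|_{p,v}^p+W^{p'}\exp\Big(-\frac c{A^4\eta^2W}\Big)\|u\|_{p,v}^p.$$
Choose $\eta^{-2}=C_4A^4W\log W$, with $C_4$ large enough to absorb the last term. Then
$$\|u\|_{p,v}\lesssim A^2(W\log W)^{1/2}\|H\|_{p,v}.$$

By Lemma 5, $H\lesssim A^2Gu+A^{2-2N}(S_Nu+Mu)$. Proposition 3 and (5) now give
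$$\|u\|_{p,v}\le C_NA^4(W\log W)^{1/2}\|Gu\|_{p,v}+C_NA^{4-2N}W^{1+\tau_p}\|u\|_{p,v}.$$
Take $A=\max\{2,(2C_NW^{1+\tau_p})^{1/(2N-4)}\}$ and absorb the last term again:
$$\|u\|_{p,v}\lesssim W^{2(1+\tau_p)/(N-2)}(W\log W)^{1/2}\|Gu\|_{p,v}.$$
Given $\varepsilon>0$, choose $N$ with $2(1+\tau_p)/(N-2)<\varepsilon$. This completes the proof of Theorem A. ∎

**Remark.** The proofs used only three facts about $L$: that $0\le L\le2$, that $a_n\asymp1$, and that $p_n(1)\asymp(n+1)^{\alpha+1/2}$ with $\alpha>-1$. The spectral measure then has no atom at $0$, by (6). Theorems A and B therefore hold for every Jacobi matrix with these properties.
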